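\documentclass[12pt]{amsart}

\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\CS}{\mathbf{CS}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Ima}{\mathsf{Im}}
\newcommand{\rk}{\mathsf{rk}\,}
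\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{2pt plus 4pt minus 0pt}

\title[Secant varieties via linear sections]
{Secant varieties of nilpotent orbits via linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\co$ be a nilpotent orbit of complexity $c(\co)$ and rank $r(\co)$ in the Lie algebra of a simple
algebraic group $G$. By a theorem of Panyushev, the cone over the secant variety of $\ov{\BP\co}$ has
dimension $2\dim\co-2c(\co)-r(\co)$. It equals the closure of $G{\cdot}\te_\co$ for a subspace $\te_\co$
of a Cartan subalgebra, and also the closure of the moment image of $\BT^*(\co)$. We give a short proof,
which consists in intersecting $\co$ with the translates of one parabolic subalgebra and counting
dimensions. It uses neither doubled actions nor the local structure theorem, and it applies to the set
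of differences of any adjoint orbit.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Consider a connected simple
algebraic group $G$ and a nonzero nilpotent orbit $\co$ in $\g=\Lie G$. Write $\CS(\co)\subset\g$ for the
affine cone over the secant variety of $\ov{\BP\co}$. Since $\co$ is stable under nonzero scalars,
\[
    \CS(\co)=\ov{\co-\co}, \quad\text{where } \ \co-\co=\{y-x\mid x,y\in\co\}.
\]
One calls $\co$ {\it defective\/} if $\dim\CS(\co)<\min\{\dim\g,\,2\dim\co\}$.

Omoda~\cite{omoda} found $\CS(\co)$ for most orbits of the classical groups, one series at a time.
A uniform answer is due to Panyushev~\cite[Theorems~3.3, 3.10, 3.15]{p24}. It involves the complexity
$c(\co)$, the rank $r(\co)$, and the linear span $\te_\co$ of the highest weights of $\bbk[\co]$, which is
an $r(\co)$-dimensional subspace of a Cartan subalgebra. Namely,
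\begin{gather}
  \CS(\co)=\ov{G{\cdot}\te_\co}=\ov{\mathsf T(\co)}=\ov{\Ima(\mu)},   \label{eq:main1}\\
  \dim\CS(\co)=2\dim\co-2c(\co)-r(\co)=\dim G-\dim S_\star .          \label{eq:main2}
\end{gather}
Here $\mathsf T(\co)$ is the union of the tangent spaces $[\g,x]$, $x\in\co$; \
$\mu:\BT^*(\co)\to\g$ is the moment map; and $S_\star$ is a generic stabiliser for the diagonal action
on $\co\times\co$. As a consequence, $\co$ is defective exactly when $r(\co)<\rk G$.

The proof in~\cite{p24} uses an involution of maximal rank to turn $\co\times\co$ into a doubled
$G$-variety. It then draws on the structure theory of such varieties~\cite{p99}, which supplies generic
stabilisers for three different actions and a point at which they are compatible. A second proof can be
assembled from the literature. Timashev and Zhgoon~\cite[Theorem~4]{tz} compare the moment image of a
Hamiltonian variety with that of the cotangent bundle of an invariant Lagrangian subvariety. For the
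diagonal of $\co\times\co$, their theorem gives $\ov{\co-\co}=\ov{\Ima(\mu)}$, and the latter variety was
described by Knop~\cite{kn90,kn94}. This route goes through the local structure theorem and deformation
to the normal bundle.

In this note, we obtain \eqref{eq:main1} and \eqref{eq:main2} from textbook facts only, chiefly highest
weight theory, Rosenlicht's theorem, and generic smoothness. Let $\p=\el\oplus\n$ be the standard
parabolic subalgebra whose Levi part centralises $\te_\co$. Differentiating highest weight vectors shows
that, near a generic $x\in\co$, the linear section $\co\cap(x+\p)$ has dimension $c(\co)+r(\co)$ and
lies in $x+\te_\co+\n$. This produces many pairs of points of $\co$ whose difference is conjugate to an
element of $\te_\co$. A dimension count shows that their $G$-translates are dense in $\co\times\co$.
The equality $\dim\n=\dim\co-c(\co)-r(\co)$, which both proofs above take from structure theory, is an
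outcome of the same count. The existence and the shape of $S_\star$ then follow as a corollary.

Several ideas are borrowed. Lemma~\ref{lm:key} is a form of Knop's description of the conormal spaces to
generic orbits of a maximal unipotent subgroup (\cite[\S\,6]{kn90}, see also \cite[\S\,2]{kn02}). The space
$[\g,x]\cap\p$ serves in~\cite{p24} to prove that $\te_\co\subset\ov{\mathsf T(\co)}$, and we get this
inclusion in the same way. Sweeping out a cotangent bundle by translates of that conormal bundle is the
method of~\cite{kn94}, and it is carried over to other Hamiltonian varieties in~\cite{tz}. Our point is
that, in $\co\times\co$, a substitute for the conormal bundle is given by a linear condition on $y-x$, and
that its dimension can be estimated with no structure theory and no symplectic geometry. The argument
works for all adjoint orbits. We claim no novelty for this extension, since it also follows
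from~\cite{tz,kn90}. The orbit-by-orbit computation of $c(\co)$ and $r(\co)$ in~\cite{p24} is a separate
matter, which we do not revisit.

Section~\ref{sect:prelim} collects the standard facts that we need. All assertions of \eqref{eq:main1}
and \eqref{eq:main2}, together with the criterion for defectivity, are proved in Section~\ref{sect:main}.

\noindent
\underline{Main notation}.
\begin{itemize}
\item[--] $B=TU$ is a Borel subgroup of $G$ with maximal torus $T$ and unipotent radical $U$; their Lie
algebras are $\be,\te,\ut$;
\item[--] $(\ ,\ )$ is the Killing form; it identifies $\g^*$ with $\g$ and $\te^*$ with $\te$, and
$\perp$ refers to it;
\item[--] $G^x$ and $\g^x$ are the centralisers of $x\in\g$ in $G$ and $\g$;
\item[--] a property holds for {\it generic\/} points if it holds on a dense open subset.
\end{itemize}

\section{Highest weights, the moment map, and a parabolic subalgebra}
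\label{sect:prelim}

\noindent
In the rest of the note, $\co$ is an arbitrary $G$-orbit in $\g$, and $d=\dim\co$. The {\it complexity\/}
$c=c(\co)$ is the codimension of a generic $B$-orbit in $\co$. The {\it rank\/} $r=r(\co)$ is the rank of
the lattice formed by the weights of the $B$-semi-invariants in $\bbk(\co)$.

\subsection{Semi-invariants}
We use two classical facts on a connected solvable subgroup $Q\subset G$.
\begin{itemize}
\item[$(\mathcal F_1)$] The codimension of a generic $Q$-orbit in $\co$ is $\trdeg\bbk(\co)^Q$
(Rosenlicht, see~\cite[\S\,2.3]{vp}).
\item[$(\mathcal F_2)$] Every $Q$-semi-invariant $h\in\bbk(\co)$ is a ratio of two $Q$-semi-invariants
from $\bbk[\co]$.
\end{itemize}
To get $(\mathcal F_2)$, apply the Lie--Kolchin theorem to the $Q$-stable ideal
$\{f\in\bbk[\co]\mid fh\in\bbk[\co]\}$, which is nonzero because $\co$ is quasi-affine.

Let $\te_\co\subset\te$ be the span of the weights of the $B$-semi-invariants in $\bbk[\co]$. By
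$(\mathcal F_2)$, we have $\dim\te_\co=r$. Fix $B$-semi-invariants $f_1,\dots,f_r\in\bbk[\co]$ whose
weights $\lambda_1,\dots,\lambda_r$ form a basis of $\te_\co$.

\subsection{The moment map}
For $\omega\in\BT^*_x(\co)$, the element $\mu(\omega)\in\g$ is defined by
\[
    (\mu(\omega),\xi)=\omega([\xi,x]) \quad\text{for all } \xi\in\g .
\]
So $\mu$ maps $\BT^*_x(\co)$ isomorphically onto $(\g^x)^\perp=[\g,x]$, and
$\Ima(\mu)=\mathsf T(\co)$. For any subspace $\q\subset\g$, it takes the annihilator of $[\q,x]$ onto
$[\g,x]\cap\q^\perp$. As $\be^\perp=\ut$, this gives
\begin{equation}   \label{eq:c}
   \dim([\g,x]\cap\ut)=c \quad\text{for generic } x\in\co .
\end{equation}
Now let $Q\subset G$ be unipotent, $\q=\Lie Q$, and let $m$ be the codimension of a generic $Q$-orbit.
By $(\mathcal F_1)$ and $(\mathcal F_2)$, there are $m$ algebraically independent functions in
$\bbk[\co]^Q$. At a generic point $x$, their differentials are linearly independent, and hence span the
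annihilator of $[\q,x]$. Thus
\begin{equation}   \label{eq:conormal}
   [\g,x]\cap\q^\perp=\{\mu(\mathrm d_xf)\mid f\in\bbk[\co]^Q\} \quad\text{for generic } x\in\co .
\end{equation}

\subsection{The parabolic subalgebra}
Let $\el$ be the centraliser of $\te_\co$ in $\g$. The $\lambda_i$ are dominant, so a root is orthogonal
to all of them if and only if it is orthogonal to their sum. Therefore $\el$ is the centraliser of the
dominant element $\lambda_1+\dots+\lambda_r$. It follows that
$\te'_\co=\{t\in\te_\co\mid \g^t=\el\}$ is dense and open in $\te_\co$, and that $\p=\el+\be$ is a
parabolic subalgebra with Levi part $\el$. Write
\[
    \g=\n^-\oplus\el\oplus\n, \qquad \p=\el\oplus\n=\n^\perp ,
\]
where $\n$ and $\n^-$ are the nilradicals of $\p$ and of the opposite parabolic. Let $N^-,L,N$ be the
corresponding connected subgroups, and $\pr:\p\to\el$ the projection along $\n$. Finally, put
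\[
    \cM=\te'_\co+\n .
\]
This is a dense open subset of the vector space $\te_\co\oplus\n$.

\begin{lm}   \label{lm:standard}
{\sf (i)} If $t\in\te'_\co$, then $N{\cdot}t=t+\n$.

{\sf (ii)} The morphism $\varphi:N^-\times\cM\to\g$, $(u,z)\mapsto u{\cdot}z$, has finite fibres.
\end{lm}
\begin{proof}
{\sf (i)} The orbit $N{\cdot}t$ is open in $t+\n$, because $[\n,t]=\n$. It is also closed, as is every
orbit of a unipotent group in an affine variety.

{\sf (ii)} The differential of $\varphi$ at $(1,z)$ sends $(\xi,v)\in\n^-\times(\te_\co\oplus\n)$ to
$[\xi,z]+v$. By {\sf (i)}, $z$ is $N$-conjugate to an element of $\te'_\co$, so $\ad z$ is invertible on
$\g/\p$. Hence $[\xi,z]+v=0$ forces $\xi=0$, and then $v=0$. By $N^-$-equivariance, the differential of
$\varphi$ is injective everywhere.
\end{proof}

\section{The differences of an orbit and the secant variety}
\label{sect:main}

\noindent
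We begin with the tangent spaces $E_x=[\g,x]\cap\p$ to the linear sections $\co\cap(x+\p)$.

\begin{lm}   \label{lm:key}
For generic $x\in\co$, one has \ $\pr(E_x)=\te_\co$ \ and \ $\dim E_x=c+r$.
\end{lm}
\begin{proof}
Let $f\in\bbk[\co]$ be a $B$-semi-invariant of weight $\lambda$. It generates a simple $L$-module with
highest weight $\lambda$. Since $\lambda\in\te_\co$ is orthogonal to the roots of $\el$, this module is
the line $\bbk f$. Hence $\xi{\cdot}f=(\lambda,\xi)f$ for all $\xi\in\p$. As
$(\xi{\cdot}f)(x)=-\mathrm d_xf([\xi,x])$ and $\p^\perp=\n$, this says that
\begin{equation}   \label{eq:df}
      \mu(\mathrm d_xf)\in -f(x)\lambda+\n .
\end{equation}
The algebra $\bbk[\co]^N$ is a sum of simple $L$-modules, and their highest weight vectors are
$B$-semi-invariant. We have just seen that these modules are lines. So $\bbk[\co]^N$ is the linear span
of the $B$-semi-invariants in $\bbk[\co]$. By~\eqref{eq:conormal} with $Q=N$, the
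vectors~\eqref{eq:df} span $E_x$ for generic $x$. Thus $\pr(E_x)\subset\te_\co$, with equality if none
of $f_1,\dots,f_r$ vanishes at $x$.

Since $E_x\subset\te_\co\oplus\n$, the kernel of $\pr$ on $E_x$ is $E_x\cap\ut=[\g,x]\cap\ut$. It has
dimension $c$ by~\eqref{eq:c}.
\end{proof}

\begin{thm}   \label{thm:main}
For every adjoint orbit $\co$, we have \ $\ov{\co-\co}=\ov{G{\cdot}\te_\co}$ \ and
\[
     \dim\ov{\co-\co}=2\dim\n+r(\co)=2\dim\co-2c(\co)-r(\co).
\]
\end{thm}
\begin{proof}
We estimate the dimension of the locally closed set
\[
     Y=\{(x,y)\in\co\times\co\mid y-x\in\cM\}
\]
and deduce that $N^-{\cdot}Y$ is dense in $\co\times\co$.

1) Choose a dense open $\Omega\subset\co$ on which Lemma~\ref{lm:key} holds. By generic
smoothness~\cite[III.10.5]{ha}, we may assume that the projection $\Omega\to\g/\p$ is a smooth morphism
to the closure of its image. For $x\in\Omega$, let $F$ be the irreducible component through $x$ of the
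fibre $\Omega\cap(x+\p)$. Then $F$ is smooth and $\BT_y(F)=E_y$ for all $y\in F$. By Lemma~\ref{lm:key},
$\dim F=c+r$ and the differential of
\[
     \rho:F\to\el, \qquad \rho(y)=\pr(y-x),
\]
has image $\te_\co$ at every point. So $\rho$ is constant modulo $\te_\co$. As $\rho(x)=0$, it maps $F$
to $\te_\co$, and it does so dominantly. This has two consequences.

First, $y-x\in\cM$ for generic $y\in F$. Hence the fibre of $Y$ over each $x\in\Omega$ has dimension at
least $c+r$, and
\begin{equation}   \label{eq:dimY}
     \dim Y\ge d+c+r .
\end{equation}
Second, the $G$-stable set $\co-\co$ meets $t+\n=N{\cdot}t$ for generic $t\in\te_\co$. Hence
\begin{equation}   \label{eq:incl}
     \ov{G{\cdot}\te_\co}\subset\ov{\co-\co} .
\end{equation}

2) Consider the morphism
\[
    \Phi:N^-\times Y\to\co\times\co, \qquad (u,x,y)\mapsto(u{\cdot}x,\,u{\cdot}y).
\]
Its fibres are finite. Indeed, the image point determines $\varphi(u,y-x)$, which leaves finitely many
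choices for $u$ by Lemma~\ref{lm:standard}{\sf (ii)}, and $u$ then determines $x$ and $y$. Next, $\p$ has
codimension $\dim\n$ in $\g$, so $c+r=\dim E_x\ge d-\dim\n$. Together with~\eqref{eq:dimY}, this yields
\[
     2d\ \ge\ \dim(N^-\times Y)\ \ge\ \dim\n+d+c+r\ \ge\ 2d .
\]
Equality holds throughout. Thus $\dim\n=d-c-r$, and the image of $\Phi$ is dense in the irreducible
variety $\co\times\co$. Taking differences and using Lemma~\ref{lm:standard}{\sf (i)}, we get
\[
     \ov{\co-\co}\subset\ov{N^-{\cdot}\cM}\subset\ov{G{\cdot}\te_\co} .
\]
By~\eqref{eq:incl}, the three varieties coincide. By Lemma~\ref{lm:standard}{\sf (ii)}, the middle one
has dimension $2\dim\n+r=2d-2c-r$.
\end{proof}

Set $Z=\ov{\co-\co}$, so that $Z=\CS(\co)$ for nilpotent $\co$. The next two corollaries complete the
proof of \eqref{eq:main1} and \eqref{eq:main2}.

\begin{cl}   \label{cor:tangent}
$Z=\ov{\mathsf T(\co)}=\ov{\Ima(\mu)}$. In particular, for nilpotent $\co$, the secant variety of
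$\ov{\BP\co}$ equals its tangential variety.
\end{cl}
\begin{proof}
We know that $\Ima(\mu)=\mathsf T(\co)$. Let $x\in\co$. The closed cone $Z=\ov{G{\cdot}\te_\co}$ contains
$\co-x$, hence also the tangent cone of $\co-x$ at $0$, which is $[\g,x]$. Conversely,
Lemma~\ref{lm:key} shows that the $G$-stable set $\mathsf T(\co)$ meets $t+\n=N{\cdot}t$ for every
$t\in\te'_\co$. So it contains $G{\cdot}\te'_\co$, which is dense in $Z$.
\end{proof}

\begin{cl}   \label{cor:stab}
The stabilisers of generic points of $\co\times\co$ are conjugate to a subgroup $S_\star$ with
$(L,L)\subset S_\star\subset L$ and $\Lie S_\star=\el\cap\te_\co^\perp$. Moreover,
$\dim Z=\dim G-\dim S_\star$.
\end{cl}
\begin{proof}
By Theorem~\ref{thm:main} and generic smoothness of the map $(x,y)\mapsto y-x$, there is a $G$-stable
dense open $W\subset\co\times\co$ with the following property. If $(x,y)\in W$, then $t=y-x$ is a smooth
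point of $Z$, it lies in $G{\cdot}\te'_\co$, and $\BT_t(Z)=[\g,x]+[\g,y]$. Let $W_0\subset W$ consist of
the pairs with $t\in\te'_\co$. Then $W=G{\cdot}W_0$.

For $(x,y)\in W_0$, the space $\BT_t(Z)$ contains $[\g,t]+\te_\co=\n^-\oplus\te_\co\oplus\n$, and the
dimensions agree. Passing to orthogonal complements, we find that
\[
    \g^x\cap\g^y=\BT_t(Z)^\perp=\el\cap\te_\co^\perp\supset[\el,\el] .
\]
So $G^x\cap G^y$ has dimension $\dim G-\dim Z$ and lies between $(L,L)$ and $G^t=L$. In particular, $W_0$
is contained in $(\g\oplus\g)^{(L,L)}$, which is a module over the torus $L/(L,L)$. Therefore $W_0$
splits into finitely many constructible subsets on which the stabiliser is constant. For one of them,
the union of its $G$-translates contains a dense open subset of $W$.
\end{proof}

\begin{cl}   \label{cor:defect}
For a nonzero nilpotent orbit $\co$, the following conditions are equivalent:
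\begin{center}
{\sf (a)} $\co$ is defective; \qquad {\sf (b)} $\CS(\co)\ne\g$; \qquad {\sf (c)} $r(\co)<\rk G$.
\end{center}
If they hold, then the secant defect $2\dim\co-\dim\CS(\co)$ is $2c(\co)+r(\co)$.
\end{cl}
\begin{proof}
Since $\ov{G{\cdot}\te_\co}=\CS(\co)\ne\{0\}$, we have $r>0$. Hence $\dim\CS(\co)=2d-2c-r<2d$, and
{\sf (a)} is equivalent to {\sf (b)}. The codimension of $\CS(\co)$ in $\g$ is $\dim\el-r$. It vanishes
if and only if $\te_\co$ is its own centraliser, that is, $\te_\co=\te$.
\end{proof}

\begin{rmk}
The further properties of $\CS(\co)$ given in \cite[Corollaries~3.12, 3.14]{p24} can also be read off
Theorem~\ref{thm:main}. A generic point of $Z$ is semisimple, with centraliser conjugate to $\el$. Its
orbit is therefore closed and of codimension $r$ in $Z$, whence $\dim Z/\!\!/G=r$. The subspace
$\te_\co\oplus\n$ is stable under the parabolic subgroup $LN$, so $G{\cdot}(\te_\co\oplus\n)$ is closed and
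equals $Z$. The nilpotent elements of $\te_\co\oplus\n$ are those of $\n$. Thus the nilpotent elements of
$Z$ form the set $G{\cdot}\n$, which is the closure of the Richardson orbit attached to $\p$.
\end{rmk}

\end{document}
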